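\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sq}{\operatorname{sq}}

\begin{document}

\title{Local codegree thresholds for $K_4^-$ and the tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $\eps>0$ there is $\delta>0$ with the following property. A large $3$-uniform hypergraph on $n$ vertices contains $K_4^-$ whenever, in each set of at least $\delta n$ vertices, at least an $\eps$-fraction of the pairs have codegree at least $(1/4+\eps)n$. This is a common strengthening of the theorem of Glebov, Kr\'al' and Volec on the problem of Erd\H os and S\'os, and of Nagle's conjecture, which Falgas-Ravry, Pikhurko, Vaughan and Volec proved with computer assistance. We also prove the corresponding statement for the tetrahedron, with $5/8$ in place of $1/4$. Neither constant can be lowered, and the proofs need no computer.
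\end{abstract}

\maketitle

\section{Introduction}

Mantel's theorem says that a graph of density above $1/2$ contains a triangle. For $3$-uniform hypergraphs, or \emph{$3$-graphs}, the triangle has two natural analogues. One is the tetrahedron $K_4$, which consists of all four triples on four vertices. The other is $K_4^-$, which consists of three of them. The edge density that forces a copy is not known for either, and this has led to the study of hypotheses that spread the edges more evenly.

Two such hypotheses have received most of the attention. Erd\H os and S\'os~\cite{ES} required every linear-size set of vertices to be dense. The other option is to bound from below the \emph{codegree} of every pair of vertices, that is, the number of edges containing the pair. In both settings, the basic $K_4^-$-free example goes back to Erd\H os and Hajnal~\cite{EH}.

\begin{example}\label{ex:tour}
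Orient the pairs of an $n$-element set independently at random, and take the cyclically oriented triples as edges.
\end{example}

This $3$-graph has no $K_4^-$. With high probability, its linear-size sets have density $1/4+o(1)$ and its pairs have codegree $(1/4+o(1))n$. Glebov, Kr\'al' and Volec~\cite{GKV} used flag algebras to show that density $1/4+\eps$ on all linear-size sets forces $K_4^-$. Reiher, R\"odl and Schacht~\cite{RRS} later gave a proof by hypergraph regularity. Nagle~\cite{Nag} conjectured that minimum codegree $(1/4+\eps)n$ also forces $K_4^-$. Falgas-Ravry, Pikhurko, Vaughan and Volec~\cite{FPVV} proved this by another flag algebra computation, and also obtained stability and exact results.

We show that both thresholds follow from one theorem, whose hypothesis involves only a small proportion of the pairs. Call an $n$-vertex graph \emph{$(\eps,\delta)$-dense} if every set $X$ of at least $\delta n$ vertices spans at least $\eps\binom{|X|}{2}$ edges. For an $n$-vertex $3$-graph $H$, let $G_d(H)$ be the graph formed by the pairs of codegree at least $dn$. Our main result is the following.

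\begin{thm}\label{thm:main}
For every $\eps>0$ there are $\delta>0$ and $n_0$ such that the following holds. If $H$ is a $3$-graph with at least $n_0$ vertices and $G_{1/4+\eps}(H)$ is $(\eps,\delta)$-dense, then $H$ contains $K_4^-$.
\end{thm}

Example~\ref{ex:tour} shows that $1/4$ cannot be lowered. Nagle's conjecture is the case in which $G_{1/4+\eps}(H)$ is complete, and we deduce the theorem of~\cite{GKV} in Section~\ref{sec:concl}.

For an illustration, fix $k$ and split the vertices into $k$ parts in any way. By Theorem~\ref{thm:main}, it is enough to impose Nagle's condition on the pairs inside the parts, and these may be about a $1/k$-fraction of all pairs. In contrast, the blow-up of the six-vertex $3$-graph of Frankl and F\"uredi~\cite{FF} has no $K_4^-$, although five sixths of its pairs have codegree $n/3$.

The method also gives the exact threshold for the tetrahedron.

\begin{thm}\label{thm:tetra}
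For every $\eps>0$ there are $\delta>0$ and $n_0$ such that the following holds. If $H$ is a $3$-graph with at least $n_0$ vertices and $G_{5/8+\eps}(H)$ is $(\eps,\delta)$-dense, then $H$ contains $K_4$. The statement is false with any smaller constant in place of $5/8$.
\end{thm}

Here the local threshold differs from the classical ones. In the setting of Erd\H os and S\'os, the threshold for $K_4$ is $1/2$, by recent computer-assisted proofs of Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KKLLSW} and of Buci\'c~\cite{Buc}. Czygrinow and Nagle~\cite{CN} conjectured that the minimum codegree threshold is also $1/2$, and it is known to be at most $0.529$~\cite{BCL}. Theorem~\ref{thm:tetra} does not improve that bound. It shows that their conjecture, unlike Nagle's, has no local version of this kind.

Our proofs end in extremal problems for pairs of digraphs. Reducing a hypergraph problem to a multigraph formed from links goes back to de Caen and F\"uredi~\cite{dCF}. Digraphs whose vertices are colours of pairs have been used for uniform Tur\'an densities in~\cite{Lam,LW,LWZZ}. Connections between the codegree and uniform settings at density zero are studied in~\cite{DLLWY,KPSS}.

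\section{Hypergraph limits}\label{sec:limits}

We write $|X|$ for the Lebesgue measure of a set $X$, and we identify sets with their indicator functions. An integral with no stated domain is over $[0,1]$ in each free variable.

A \emph{$3$-graph limit} is a measurable function
\[
W(x,y,z;a,b,c)\in\{0,1\},\qquad x,y,z,a,b,c\in[0,1].
\]
We regard $x,y,z$ as the \emph{labels} of three vertices, and $a,b,c$ as the \emph{colours} of the pairs $xy$, $xz$, $yz$, in this order. The function must be invariant under permuting the three vertices together with their pairs. Choosing all labels and colours on a vertex set independently and uniformly turns $W$ into a random $3$-graph. We call $W$ \emph{$F$-free} if this $3$-graph almost surely has no copy of $F$.

\begin{lem}\label{lem:limit}
Let $F$ be a $3$-graph and let $d,\eps>0$. Suppose that for every $n$ there is an $F$-free $3$-graph $H_n$ with at least $n$ vertices such that $G_d(H_n)$ is $(\eps,1/n)$-dense. Then there are an $F$-free limit $W$ and a measurable set $Q\subseteq[0,1]^3$, symmetric in its first two coordinates, such that
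\begin{align}
\int W(x,x',u;a,c,c')\,du\,dc\,dc'&\ge d
 &&\text{for almost every }(x,x',a)\in Q,\label{eq:codeg}\\
|Q\cap(X\times X\times[0,1])|&\ge\eps|X|^2
 &&\text{for every measurable }X\subseteq[0,1].\label{eq:dense}
\end{align}
\end{lem}

\begin{proof}
Sample vertices $v_1,v_2,\dots$ of $H_n$ independently and uniformly. Pulling back $H_n$ and $G_d(H_n)$ gives a random $3$-graph and a random graph on $\N$. Along a subsequence, this pair converges in distribution. The limit is invariant under permutations of $\N$, and its restrictions to disjoint sets are independent.

The Aldous--Hoover theorem (see~\cite[Chapter~7]{Kal}) represents such a structure as follows. There are independent uniform variables $\xi_S$, indexed by the sets $S\subset\N$ of size $1$, $2$ or $3$, and symmetric measurable $\{0,1\}$-valued functions $g$ and $h$. The pair $ij$ is an edge if and only if $g(\xi_i,\xi_j,\xi_{ij})=1$. The triple $ijk$ is an edge if and only if
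\[
h(\xi_i,\xi_j,\xi_k;\xi_{ij},\xi_{ik},\xi_{jk};\xi_{ijk})=1.
\]
Let $Q=\{g=1\}$, and let $W=1$ exactly where the integral of $h$ over its last variable is positive. Given all labels and colours, the triples are independent. A copy of $F$ in the $3$-graph defined by $W$ would therefore appear with positive probability in the one defined by $h$. Hence $W$ is $F$-free.

Consider the event that $v_1v_2\in G_d(H_n)$ and fewer than $(d-\eta)m$ of the vertices $v_3,\dots,v_{m+2}$ complete this pair to an edge. By Chebyshev's inequality its probability is at most $1/(\eta^2m)$. This bound passes to the limit, and the law of large numbers gives~\eqref{eq:codeg}.

Finally, the graphs $G_d(H_n)$ converge to the graphon $\int g(x,x',a)\,da$, so they converge to it in cut distance~\cite{BCLSV}. The step graphon of $G_d(H_n)$ has integral at least $\eps|X|^2-o(1)$ on every square $X\times X$, as one sees by rounding $X$ to a random set of vertices. This gives~\eqref{eq:dense}.
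\end{proof}

By a \emph{digraph} we mean a set of ordered pairs, called arcs. Two opposite arcs are allowed. For $T=(x,x',a)$ and $u\in[0,1]$, define a digraph on the set of colours by
\[
D_{T,u}=\{(c,c'):\ W(x,x',u;a,c,c')=1\}.
\]
Thus $(c,c')$ is an arc if colouring $xu$ with $c$ and $x'u$ with $c'$ makes $xx'u$ an edge. Condition~\eqref{eq:codeg} says that $\int|D_{T,u}|\,du\ge d$ for almost every $T\in Q$.

\section{Structure of the paper and sketch of the proof}

Section~\ref{sec:main} proves Theorem~\ref{thm:main} in three steps.

\begin{itemize}
\item In Step 1, we use~\eqref{eq:dense} to choose a random pair of large codegree whose two vertices have almost the same label. We call such vertices \emph{twins}. Two independent pairs of twins $x,x'$ and $u,u'$ give two digraphs. One describes the edges of the form $xx'u$, and the other describes those of the form $uu'x$. Their densities add up to at least $2d-o(1)$ on average.
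\item In Step 2, we show that a finite pair of digraphs with two simple restrictions has total density at most $1/2$.
\item In Step 3, we show that $K_4^-$-freeness imposes these restrictions. The four pairs joining $\{x,x'\}$ to $\{u,u'\}$ should be interchangeable, so the two digraphs should act on a common set of colours. This needs care, because the digraphs need not converge as the twins approach each other. We trim them using the support of a weak limit.
\end{itemize}

Section~\ref{sec:tetra} treats the tetrahedron, and Section~\ref{sec:concl} contains remarks and questions.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Suppose that the theorem fails for some $\eps>0$. Lemma~\ref{lem:limit}, with $d=1/4+\eps$, gives a $K_4^-$-free limit $W$ and a set $Q$. We show that $d\le1/4$, which is a contradiction.

\subsection{Choosing the twins}

This step uses only~\eqref{eq:codeg} and~\eqref{eq:dense}.

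\begin{lem}\label{lem:twins}
For every $n\in\N$ there is a random element $T_n=(x,x',a)$ of $Q$ with a bounded density $p_n$ such that $|x-x'|\le1/n$, and each of $x$ and $x'$ has density at most $1+1/n$.
\end{lem}

\begin{proof}
Cut $[0,1]$ into $n$ equal intervals. Let $Q_n$ consist of those $(x,x',a)\in Q$ for which $x$ and $x'$ lie in the same interval, and put $K=n(n+1)^2/\eps$. Consider the measurable functions $p$ with $0\le p\le K$ that vanish outside $Q_n$, are symmetric in $x$ and $x'$, and satisfy
\[
\rho(x):=\int p(x,x',a)\,dx'\,da\le1
\]
almost everywhere. They form a nonempty weakly compact subset of $L^2$. Choose $p$ among them with $\int p$ maximal, and let $X=\{\rho<1\}$.

We claim that $p=K$ almost everywhere on $Q_n\cap(X\times X\times[0,1])$. Otherwise, for some $\eta>0$, the points of $Q_n$ with $p\le K-\eta$ and $\rho(x),\rho(x')\le1-\eta$ form a set of positive measure. Adding $\eta$ to $p$ on this set contradicts maximality.

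Apply~\eqref{eq:dense} to the part of $X$ in each interval. By the Cauchy--Schwarz inequality,
\[
1\ge\int p\ge K\eps|X|^2/n.
\]
Hence $|X|\le1/(n+1)$, and so $\int p\ge1-|X|\ge n/(n+1)$. Take $p_n=p/\int p$.
\end{proof}

We record two consequences. First, the law of $x$ is within total variation distance $1/n$ of the uniform law. So if $T=(x,x',a)$ and $S=(u,u',b)$ are independent copies of $T_n$, then~\eqref{eq:codeg} gives
\begin{equation}\label{eq:mean}
\E|D_{T,u}|=\E|D_{S,x}|\ge d-1/n.
\end{equation}
Second, every fixed bounded measurable function $\phi$ on $[0,1]\times[0,1]^k$ satisfies
\begin{equation}\label{eq:cont}
\E\int|\phi(x,\omega)-\phi(x',\omega)|\,d\omega\longrightarrow0
\qquad(n\to\infty).
\end{equation}
For continuous $\phi$ this follows from $|x-x'|\le1/n$. The general case follows by approximation in $L^1$, since $x$ and $x'$ have densities at most $2$.

\subsection{An extremal problem for two digraphs}

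A vertex is a \emph{tail} of a digraph if some arc leaves it, and a \emph{head} if some arc enters it.

\begin{lem}\label{lem:finite}
Let $L$ and $R$ be loopless digraphs on the same set of $N$ vertices. Suppose that
\begin{enumerate}
\item[(a)] no arc of either digraph joins two tails, or two heads, of the other;
\item[(b)] neither digraph contains a transitive triangle.
\end{enumerate}
Then $L$ and $R$ have at most $N^2/2$ arcs in total.
\end{lem}

\begin{proof}
Suppose that a pair of vertices carries both possible arcs of one digraph. Then both its vertices are tails of that digraph, so the pair carries no arc of the other. Hence every pair carries at most two arcs. Call a pair \emph{full} if it carries exactly two. A full pair is \emph{pure} if its arcs belong to the same digraph, and \emph{mixed} otherwise.

We claim that if $cc'$ and $cc''$ are distinct full pairs, then $c'c''$ carries no arc. There are three cases.

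Suppose first that one of the pairs, say $cc'$, is mixed. Reversing all arcs of one digraph preserves (a) and (b), so we may assume that $(c,c')$ lies in both $L$ and $R$. Then $c'$ is a head of both digraphs, and by (a), $c$ is a head of neither. It follows that $(c,c'')$ also lies in both. Thus $c'$ and $c''$ are heads of both digraphs, and (a) excludes every arc between them.

Suppose next that both pairs are pure and belong to the same digraph, say $L$. An arc of $L$ on $c'c''$ would violate (b). An arc of $R$ would violate (a).

Finally, suppose that $cc'$ is pure in $L$ and $cc''$ is pure in $R$. Then $c$ is a head and a tail of both digraphs. By (a), $c'$ meets no arc of $R$ and $c''$ meets no arc of $L$. This proves the claim.

We now use induction on $N$. If no pair is full, there are at most $\binom N2$ arcs. Otherwise, fix a full pair. By the claim, every other vertex is joined to this pair by at most two arcs. Deleting the pair shows that the total is at most
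\[
\frac{(N-2)^2}{2}+2(N-2)+2=\frac{N^2}{2}.\qedhere
\]
\end{proof}

\subsection{Transferring the restrictions}

Define
\[
\Lambda_n(x,u,c,c')=\int p_n(x,x',a)\,W(x,x',u;a,c,c')\,dx'\,da.
\]
Since $0\le\Lambda_n\le2$, a subsequence converges weakly in $L^2$ to some $\Lambda\ge0$. For the rest of this section, $n$ tends to infinity along this subsequence. Put
\[
\Gamma_{x,u}=\{(c,c'):\ \Lambda(x,u,c,c')>0\}.
\]
For any $T\in[0,1]^3$ and $u\in[0,1]$, let $A_{T,u}$ be the set of colours whose out-neighbourhood in $D_{T,u}$ has positive measure. We say that a set $A$ is \emph{independent} in a digraph $\Gamma$ on $[0,1]$ if $|\Gamma\cap(A\times A)|=0$.

The next lemma is the only place where we use that $W$ is $K_4^-$-free.

\begin{lem}\label{lem:indep}
For almost every $(v,w,e,y)$, the set $A_{(v,w,e),y}$ is independent in $\Gamma_{y,v}$.
\end{lem}

\begin{proof}
Take four vertices with labels $v,w,y,y'$. Give the pairs $vw$, $yy'$, $vy$, $vy'$, $wy$, $wy'$ the colours $e,b,c,c',s,s'$, respectively. The three triples through $v$ cannot all be edges, so
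\[
W(v,w,y;e,c,s)\,W(v,w,y';e,c',s')\,W(y,y',v;b,c,c')=0
\]
almost everywhere. Let $t(y,c)$ be the indicator of $c\in A_{(v,w,e),y}$, where we suppress the dependence on $v,w,e$. Integrating over $s$ and $s'$ shows that
\[
\int p_n(y,y',b)\,t(y,c)\,t(y',c')\,W(y,y',v;b,c,c')=0
\]
for every $n$. Here and below we also integrate over $v,w,e$. By~\eqref{eq:cont}, replacing $t(y',c')$ with $t(y,c')$ changes this integral by $o(1)$. Therefore
\[
\int t(y,c)\,t(y,c')\,\Lambda_n(y,v,c,c')\longrightarrow0.
\]
By weak convergence, the same integral with $\Lambda$ in place of $\Lambda_n$ is zero. Its integrand is nonnegative, so the lemma follows.
\end{proof}

Let $T=(x,x',a)$ and $S=(u,u',b)$ be independent copies of $T_n$. Define random digraphs on $[0,1]$ by
\begin{align*}
L&=D_{T,u}\cap\Gamma_{x,u}\cap\Gamma_{x',u}\cap\Gamma_{x,u'},\\
R&=D_{S,x}\cap\Gamma_{u,x}\cap\Gamma_{u',x}\cap\Gamma_{u,x'}.
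\end{align*}
We first check that the trimming costs little. As $u$ is independent of $T$ and has density at most $2$, weak convergence gives
\[
\E|D_{T,u}\setminus\Gamma_{x,u}|\le2\int_{\{\Lambda=0\}}\Lambda_n\longrightarrow0.
\]
Applying~\eqref{eq:cont} to the indicator of $\{\Lambda>0\}$ shows that $\E|\Gamma_{x,u}\triangle\Gamma_{x',u}|$ and $\E|\Gamma_{x,u}\triangle\Gamma_{x,u'}|$ also tend to zero. By~\eqref{eq:mean} and the symmetry between $T$ and $S$,
\begin{equation}\label{eq:lower}
\E(|L|+|R|)\ge2d-o(1).
\end{equation}

We next show that $L$ and $R$ almost surely satisfy measurable versions of (a) and (b). The joint law of $T$ and $S$ is absolutely continuous, so the exceptional null set in Lemma~\ref{lem:indep} can be ignored.

For (a), note that almost every arc of $L$ starts in $A_{(x,x',a),u}$ and ends in $A_{(x',x,a),u}$, by Fubini's theorem and the symmetry of $W$. By Lemma~\ref{lem:indep}, the first of these sets is independent in $\Gamma_{u,x}$ and the second is independent in $\Gamma_{u,x'}$. So both are independent in $R$. The same argument applies with $L$ and $R$ exchanged.

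For (b), note that $(c,c')\in L$ implies $W(u,x,x';c,c',a)=1$. By Fubini's theorem applied to the variable $a$, we then have $c'\in A_{(u,x,c),x'}$ outside a null set. By Lemma~\ref{lem:indep}, the set $A_{(u,x,c),x'}$ is independent in $\Gamma_{x',u}$, which contains $L$. Thus almost every out-neighbourhood in $L$ is independent in $L$. The same holds for $R$.

Fix $T$ and $S$ with these properties, and choose $N$ colours independently and uniformly. The arcs of $L$ and $R$ between distinct chosen colours almost surely satisfy the hypotheses of Lemma~\ref{lem:finite}. Taking expectations gives
\[
N(N-1)(|L|+|R|)\le N^2/2.
\]
As $N$ is arbitrary, $|L|+|R|\le1/2$ almost surely. Together with~\eqref{eq:lower}, this gives $d\le1/4$ and proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:tetra}}\label{sec:tetra}

\subsection{The construction}

\begin{example}\label{ex:tetra}
Let $k$ be odd. Split $\{1,\dots,n\}$ into $k$ nearly equal parts, and fix a regular tournament on the set of parts. Colour the pairs of vertices red or blue, independently and uniformly. For every arc of the tournament, from a part $X$ to a part $U$, take the following triples as edges:
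\begin{itemize}
\item $xx'u$, where $x,x'\in X$ and $u\in U$, unless $xu$ and $x'u$ are both red;
\item $xuu'$, where $x\in X$ and $u<u'$ lie in $U$, if $xu$ is red.
\end{itemize}
\end{example}

Every edge meets exactly two parts. A tetrahedron would therefore consist of $x,x'\in X$ and $u<u'$ in $U$, for some arc from $X$ to $U$. Its edges $xuu'$ and $x'uu'$ force $xu$ and $x'u$ to be red, and then $xx'u$ is not an edge. So there is no tetrahedron.

With high probability, every pair inside a part has codegree
\[
\left(\frac{k-1}{2k}\left(\frac34+\frac12\right)+o(1)\right)n
=\left(\frac58\left(1-\frac1k\right)+o(1)\right)n.
\]
The pairs inside parts form a $(1/(2k),\delta)$-dense graph for every fixed $\delta>0$ and all large $n$. Taking $k$ large and then $\eps$ small shows that $5/8$ cannot be lowered.

\subsection{Squares in two digraphs}

A \emph{square} in a pair of digraphs $(L,R)$ consists of vertices $c_1,c_2,c_3,c_4$, not necessarily distinct, such that
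\[
(c_1,c_2),(c_3,c_4)\in L
\qquad\text{and}\qquad
(c_1,c_3),(c_2,c_4)\in R.
\]
Containing a square is a symmetric condition in $L$ and $R$.

\begin{lem}\label{lem:square}
Two loopless digraphs on the same $N$ vertices with no square have at most $5N^2/4$ arcs in total.
\end{lem}

\begin{proof}
If a pair $cc'$ carries four arcs, then $(c,c',c',c)$ is a square. (For palettes, this observation appears in~\cite{KKLLSW}.) So every pair carries at most three arcs.

Suppose that the pairs with three arcs contain a triangle. Each side of the triangle carries both arcs of one digraph and one arc of the other. By symmetry, we may assume that two sides carry both arcs of $L$. Every side carries an arc of $R$, so $R$ has a directed path $p\to q\to s$ through the three vertices. One of the pairs $pq$ and $qs$ carries both arcs of $L$, and the other carries at least one. Hence $L$ contains $p\to q\to s$ or $s\to q\to p$. In the first case $(p,q,q,s)$ is a square, and in the second case $(q,p,s,q)$ is a square.

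By Mantel's theorem, at most $N^2/4$ pairs carry three arcs. The total is therefore at most $2\binom N2+N^2/4$.
\end{proof}

For measurable $L,R\colon[0,1]^2\to[0,1]$, put
\[
\sq(L,R)=\int L(c_1,c_2)\,L(c_3,c_4)\,R(c_1,c_3)\,R(c_2,c_4).
\]

\begin{lem}\label{lem:count}
For every $\eta>0$ there is $\theta>0$ such that $\int L+\int R\ge5/4+\eta$ implies $\sq(L,R)\ge\theta$.
\end{lem}

\begin{proof}
Choose $N$ with $N(N-1)(5/4+\eta)\ge5N^2/4+1$. Sample $N$ uniform points, and form two random loopless digraphs on them, including arcs independently with the probabilities given by $L$ and $R$. There are never more than $2N^2$ arcs. So with probability at least $1/(2N^2)$ there are more than $5N^2/4$, and then Lemma~\ref{lem:square} gives a square. Hence some fixed quadruple of indices forms a square with probability at least $\theta_0=1/(2N^6)$.

Suppose this quadruple has $k\le4$ distinct indices. Let $\psi$ be the product of the probabilities of its distinct arcs, viewed as a function of $k$ points. Then $\int\psi\ge\theta_0$. Applying the Cauchy--Schwarz inequality once in each variable gives
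\[
\int\prod_{\omega\in\{0,1\}^k}\psi(z_1^{\omega_1},\dots,z_k^{\omega_k})
\ge\theta_0^{2^k}\ge\theta_0^{16},
\]
where $z_i^0$ and $z_i^1$ are separate variables. There are no loops, so no index occurs more than twice in the quadruple. The integrand therefore includes the four factors of a square on four distinct variables. All other factors are at most $1$, and so $\sq(L,R)\ge\theta_0^{16}$.
\end{proof}

\subsection{The upper bound}

Suppose that the first assertion of Theorem~\ref{thm:tetra} fails for some $\eps>0$. Lemma~\ref{lem:limit} gives a $K_4$-free limit $W$ and a set $Q$ with $d=5/8+\eps$. Let $T_n$ be as in Lemma~\ref{lem:twins}. This time we pass to the limit in one pair of twins before the other.

Let $\mathcal B$ be the space of measurable functions $[0,1]^3\to[0,1]$, modulo null sets, with the weak topology of $L^2$. It is compact and metrizable. We represent each element by the upper limit of its dyadic averages, which makes evaluation jointly measurable. For a copy $S=(u,u',b)$ of $T_m$, define a random element of $\mathcal B$ by
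\[
f_m(x,c,c')=D_{S,x}(c,c').
\]
Along a subsequence, $(u,f_m)$ converges in distribution to a random pair $(\bar u,f)$. Here $\bar u$ is uniform on $[0,1]$, and $\int f\ge d$ almost surely by~\eqref{eq:codeg}.

Fix $n$. For $y\in[0,1]$ and $g\in\mathcal B$, put
\[
\Phi_n(y,g)=\int p_n(T)\,D_{T,y}(c_1,c_2)\,D_{T,y}(c_3,c_4)\,
g(x,c_1,c_3)\,g(x',c_2,c_4),
\]
where we integrate over $T=(x,x',a)$ and $c_1,\dots,c_4$. We claim that
\begin{equation}\label{eq:zero}
\E\,\Phi_n(\bar u,f)=0.
\end{equation}

In $\Phi_n(u,f_m)$, replace the factor $D_{T,u}(c_3,c_4)$ with $D_{T,u'}(c_3,c_4)$. The four indicators then describe a tetrahedron on $x,x',u,u'$, in which $c_1,c_2,c_3,c_4$ are the colours of $xu,x'u,xu',x'u'$. So the modified expression is almost surely zero. As $p_n$ is bounded, \eqref{eq:cont} shows that the replacement changes the expectation by $o(1)$ as $m\to\infty$. Hence $\E\,\Phi_n(u,f_m)\to0$.

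After integrating over $a$, we can write
\[
\Phi_n(y,g)=\int\kappa(y,\omega,\omega')\,g(\omega)\,g(\omega')\,d\omega\,d\omega',
\]
where $\omega=(x,c_1,c_3)$, $\omega'=(x',c_2,c_4)$, and $\kappa$ is bounded. If $\kappa$ is replaced with a polynomial $\kappa'$, this expression becomes a continuous function on $[0,1]\times\mathcal B$. The replacement changes its expectation at $(u,f_m)$, and at $(\bar u,f)$, by at most $2\|\kappa-\kappa'\|_1$. Polynomials are dense in $L^1$, so $\E\,\Phi_n(u,f_m)\to\E\,\Phi_n(\bar u,f)$ along the subsequence. This proves~\eqref{eq:zero}.

Now take $T_n=(x,x',a)$ independent of $(\bar u,f)$, and put
\[
L=D_{T_n,\bar u}\qquad\text{and}\qquad R=f(x,\cdot,\cdot).
\]
Then $\E\left(\int L+\int R\right)\ge2d-1/n$. On the other hand, \eqref{eq:zero} gives
\[
\E\,\sq(L,R)\le\E\int|f(x,c,c')-f(x',c,c')|\,dc\,dc'.
\]
The right-hand side tends to zero as $n\to\infty$, by~\eqref{eq:cont} for each value of $f$ and dominated convergence. For every $\eta>0$, Lemma~\ref{lem:count} and Markov's inequality now give
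\[
2d-\frac1n\le\frac54+\eta+\frac2\theta\,\E\,\sq(L,R)=\frac54+\eta+o(1).
\]
Thus $d\le5/8$. This contradiction proves Theorem~\ref{thm:tetra}.

\section{Concluding remarks and open questions}\label{sec:concl}

We first explain why Theorem~\ref{thm:main} contains the theorem of Glebov, Kr\'al' and Volec. We use the following standard fact. For every $\eta>0$ there is $\gamma>0$ such that every large $n$-vertex $3$-graph has a set $V$ of at least $\gamma n$ vertices and a number $p$ with
\[
\bigl|e(X,Y,Z)-p|X||Y||Z|\bigr|\le\eta|V|^3
\qquad\text{for all }X,Y,Z\subseteq V.
\]
Here $e(X,Y,Z)$ counts the triples in $X\times Y\times Z$ that form edges. To obtain $V$, apply the weak regularity lemma~\cite{Chu} and Ramsey's theorem to find many parts all of whose triples are regular with nearly equal densities, and take their union.

Let $\delta\le1$ be given by Theorem~\ref{thm:main} for $\eps/3$, and put $\eta=\eps\delta^2/10$. Suppose that all sets of at least $\gamma n$ vertices of $H$ have density at least $1/4+\eps$. Then $p\ge1/4+\eps-2\eta$. In $H[V]$, the pairs of any set of at least $\delta|V|$ vertices therefore have average codegree at least
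\[
(p-\eta/\delta^2)|V|\ge(1/4+7\eps/10)|V|.
\]
At least an $\eps/3$-fraction of these pairs must have codegree at least $(1/4+\eps/3)|V|$. So $H[V]$ contains $K_4^-$.

For larger cliques there is no local threshold below $1$. Take $k$ equal parts and all triples that meet exactly two of them. This $3$-graph has no $K_5$, and the pairs inside parts have codegree $(1-1/k)n$. In particular, our arguments do not address the problem of Erd\H os and S\'os for $K_5$. That problem is still open, although Lin and Zhou~\cite{LZ} have solved it for all sufficiently large cliques.

We have also not settled the conjecture of Czygrinow and Nagle. Example~\ref{ex:tetra} shows that a proof must use more than the codegrees of twins. In that example almost all pairs have small codegree when $k$ is large, so it does not rule out the following strengthening.

\begin{question}
Is it true that for every $\eps>0$ there is $\delta>0$ with the following property? If the pairs in every set of at least $\delta n$ vertices of a large $n$-vertex $3$-graph have average codegree at least $(1/2+\eps)n$, then the $3$-graph contains $K_4$.
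\end{question}

A positive answer would imply the conjecture of Czygrinow and Nagle and, by the argument above, the theorem of~\cite{Buc,KKLLSW}. The corresponding statement for $K_4^-$ and $1/4$ follows from Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BCL} J.~Balogh, F.~C.~Clemen and B.~Lidick\'y, Hypergraph Tur\'an problems in $\ell_2$-norm, in \emph{Surveys in Combinatorics 2022}, Cambridge University Press, 2022.

\bibitem{BCLSV} C.~Borgs, J.~T.~Chayes, L.~Lov\'asz, V.~T.~S\'os and K.~Vesztergombi, Convergent sequences of dense graphs I, \emph{Adv. Math.} 219 (2008), 1801--1851.

\bibitem{Buc} M.~Buci\'c, The uniform Tur\'an density of the tetrahedron, arXiv:2609.11802.

\bibitem{dCF} D.~de Caen and Z.~F\"uredi, The maximum size of $3$-uniform hypergraphs not containing a Fano plane, \emph{J. Combin. Theory Ser. B} 78 (2000), 274--276.

\bibitem{Chu} F.~R.~K.~Chung, Regularity lemmas for hypergraphs and quasi-randomness, \emph{Random Structures Algorithms} 2 (1991), 241--252.

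\bibitem{CN} A.~Czygrinow and B.~Nagle, A note on codegree problems for hypergraphs, \emph{Bull. Inst. Combin. Appl.} 32 (2001), 63--69.

\bibitem{DLLWY} L.~Ding, A.~Lamaison, H.~Liu, S.~Wang and H.~Yang, On $3$-graphs with vanishing codegree Tur\'an density, \emph{J. London Math. Soc.} (2025).

\bibitem{EH} P.~Erd\H os and A.~Hajnal, On Ramsey like theorems. Problems and results, in \emph{Combinatorics (Oxford, 1972)}, 123--140.

\bibitem{ES} P.~Erd\H os and V.~T.~S\'os, On Ramsey--Tur\'an type theorems for hypergraphs, \emph{Combinatorica} 2 (1982), 289--295.

\bibitem{FPVV} V.~Falgas-Ravry, O.~Pikhurko, E.~Vaughan and J.~Volec, The codegree threshold of $K_4^-$, \emph{J. London Math. Soc.} 107 (2023), 1660--1691.

\bibitem{FF} P.~Frankl and Z.~F\"uredi, An exact result for $3$-graphs, \emph{Discrete Math.} 50 (1984), 323--328.

\bibitem{GKV} R.~Glebov, D.~Kr\'al' and J.~Volec, A problem of Erd\H os and S\'os on $3$-graphs, \emph{Israel J. Math.} 211 (2016), 349--366.

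\bibitem{Kal} O.~Kallenberg, \emph{Probabilistic Symmetries and Invariance Principles}, Springer, 2005.

\bibitem{KKLLSW} B.~Kielak, D.~Kr\'al', A.~Lamaison, H.~Liu, X.~Shu and Z.~Wu, Solution of uniform Tur\'an's Tetrahedron Problem, arXiv:2609.08336.

\bibitem{KPSS} D.~King, S.~Piga, M.~Sales and B.~Sch\"ulke, Characterizing $3$-graphs with degenerate codegree Tur\'an density, arXiv:2610.36273.

\bibitem{Lam} A.~Lamaison, Palettes determine uniform Tur\'an density, arXiv:2408.09643.

\bibitem{LW} A.~Lamaison and Z.~Wu, The uniform Tur\'an density of large stars, arXiv:2409.03699.

\bibitem{LWZZ} H.~Lin, G.~Wang, W.~Zhou and Y.~Zhou, Extremal problems in uniformly dense hypergraphs and digraphs, arXiv:2603.10766.

\bibitem{LZ} H.~Lin and W.~Zhou, The uniform Tur\'an density of large cliques, arXiv:2612.48543.

\bibitem{Nag} B.~Nagle, Tur\'an related problems for hypergraphs, \emph{Congr. Numer.} 136 (1999), 119--127.

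\bibitem{RRS} C.~Reiher, V.~R\"odl and M.~Schacht, On a Tur\'an problem in weakly quasirandom $3$-uniform hypergraphs, \emph{J. Eur. Math. Soc.} 20 (2018), 1139--1159.

\end{thebibliography}

\end{document}
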